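\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\g{\mathfrak g}
\def\pd{\partial}
\def\Span{\mathop{\sf span}\nolimits}
\def\Ker{\mathop{\sf Ker}\nolimits}

\begin{document}
\title{{\bf Classification of multiparameter quasi-exactly solvable families}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all spaces of analytic functions of one variable, of dimension $n\ge 8$, that are preserved by five or more linearly independent differential operators of order at most two. Equivalently, we find all operators of order $n$ that intertwine a family of Hamiltonians with at least four coupling constants. No ansatz is made for the functions. The list consists of the monomial spaces of types A, B and C, a logarithmic and an exponential limit of type C, and three kinds of polynomial subspaces of codimension at most two. The number of operators is 9 for type A, 7 for type B and 5 in the other cases, so the values 6 and 8 never occur.
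\end{abstract}

\section{Introduction}

Quasi-exactly solvable Hamiltonians have been studied since the 1980s \cite{turb,ushv}. Such an operator preserves a finite-dimensional space of functions, on which the spectral problem becomes a matrix problem. The basic example is the nine-parameter family that preserves the polynomials of bounded degree and is built from the generators of $\mathfrak{sl}(2)$. Post and Turbiner \cite{pt} classified the operators whose invariant subspace has a monomial basis (see also Ref.~\cite{gkm05} and the recent Ref.~\cite{lmpz}). In nonlinear supersymmetry \cite{ais,ast} the three resulting series are known as types A, B and C \cite{gt}.

Klishevich \cite{kl} treated these systems uniformly by intertwining relations, found two families with non-monomial invariant subspaces, and raised the problem of classifying such subspaces. Most of the later progress concerns polynomials. G\'omez-Ullate, Kamran and Milson classified the exceptional polynomial subspaces of codimension one \cite{gkm07} and the exceptional flags of codimension two \cite{gkm13}. Tanaka constructed families with four couplings on subspaces of codimension two \cite{t09}. Exceptional orthogonal polynomials of any codimension were related to the classical ones in Ref.~\cite{ggm}. For non-polynomial spaces there are examples built from special functions \cite{dolya} and general constructions for supercharges of order at most four \cite{t11}. To our knowledge, every existing classification assumes a monomial or polynomial space, or a small dimension.

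In this paper we assume nothing about the functions. Some restriction is needed for a list to exist, because any $n$ eigenfunctions of any operator span an invariant subspace. We require only that the subspace be preserved by five independent operators, the identity included. The types A, B, C and Tanaka's families all meet this requirement, and we determine every space of dimension $n\ge8$ that does. The main new statement is that the list is complete.

The plan is as follows. Section~\ref{s:main} fixes the notation and states the classification. Sections~\ref{s:mon} and~\ref{s:first} deal with monomial spaces and with all spaces preserved by a first order operator. Section~\ref{s:loc} develops a local expansion. In Section~\ref{s:alg} we show that the remaining spaces define algebraic curves, and in Section~\ref{s:sing} we find the singular points of these curves. Section~\ref{s:cusp} counts the singular points and completes the proof. The conclusion discusses the limits of the result.

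\section{Intertwining relations and families of operators}
\label{s:main}

Let $\cF$ be an $n$-dimensional complex space of functions holomorphic in a disc, with $n\ge8$. We denote by $\cD(\cF)$ the space of operators
\begin{equation}\label{H}
 H=p(z)\pd^2+q(z)\pd+r(z),\qquad \pd=d/dz,
\end{equation}
with meromorphic coefficients and $H\cF\subset\cF$, and we put $d(\cF)=\dim\cD(\cF)$. We call $p$ the symbol of $H$. The only operators of order zero in $\cD(\cF)$ are the constants.

Cramer's rule expresses $p,q,r$ through three functions of $\cF$, their derivatives and their images. Hence $\cD(\cF)$ does not change if we shrink the disc, continue the functions analytically, or pass to formal Laurent series. Two spaces are called equivalent if they are locally related by a change of variable and a gauge transformation $f\to e^{\sigma(z)}f$. The number $d(\cF)$ is an invariant.

Let $A=\pd^n+\dots$ be the operator with kernel $\cF$. Right division by $A$ shows that $H\in\cD(\cF)$ if and only if
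\begin{equation}\label{int}
 AH=\tilde HA
\end{equation}
for some $\tilde H$, and then $\tilde H=p\pd^2+(q+np')\pd+\dots$. Thus $d(\cF)$ counts the independent Hamiltonians intertwined by $A$.

Transposing \eqref{int}, we see that $H^*=\tilde H^{T}$ preserves the dual space $\cF^*=\Ker A^T$. The map $H\to H^*$ is an isomorphism $\cD(\cF)\to\cD(\cF^*)$, with
\begin{equation}\label{dual}
 p^*=p,\qquad q^*=-q-(n-2)p'.
\end{equation}
The space $\cF^*$ is spanned by the Wronskians of $n-1$ functions of $\cF$ divided by the Wronskian of $\cF$.

Write $\cF_a=\Span\{1,z,\dots,z^{a-1}\}$. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $n\ge8$. Then $d(\cF)\ge5$ if and only if $\cF$ is equivalent to one of the spaces
\begin{align}
 &\cF_n,\label{A}\\
 &\Span\{1,z^2,z^3,\dots,z^n\},\label{B}\\
 &\cF_a\oplus z^m\cF_b,\qquad m\in\C,\label{C}\\
 &\cF_a\oplus z^m\log z\,\cF_b,\qquad m\in\{0,1,\dots,a-b\},\label{Clog}\\
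 &\cF_a\oplus e^z\cF_b,\label{Cexp}\\
 &\Span\{1+\alpha z,\,z^2,\dots,z^{n-1},\,z^{n+1}+\beta z^n\},\qquad \alpha,\beta\in\C,\label{X}\\
 &\Span\{1+z^2,\,z,\,z^3,\dots,z^n\},\label{X1}\\
 &\Span\{1+z^2,\,z^3,\dots,z^{n+1}\}.\label{X2}
\end{align}
Here $a,b\ge1$ and $a+b=n$. In \eqref{C} we omit the values of $m$ for which the sum is not direct or reduces to \eqref{A} or \eqref{B}. One has $d=9$ for \eqref{A}, $d=7$ for \eqref{B}, and $d=5$ for all the others.}
\medskip

The spaces \eqref{A}--\eqref{C} are the types A, B, C. The spaces \eqref{X} are cut out by two first order conditions, like those of Refs.~\cite{t09,gkm13}. The non-monomial series of Ref.~\cite{kl} is projectively equivalent to \eqref{X1}.

\section{Invariant monomial subspaces}
\label{s:mon}

We need a slightly sharper form of the result of Ref.~\cite{pt}. For a set $M$ of $n$ complex numbers put
$$
 \cF_M=\Span\{z^i:\ i\in M\},\qquad M_e=\{i\in M:\ i+e\notin M\},\qquad \theta=z\pd .
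$$
The operator $z^eh(\theta)$, with $h$ a polynomial, is said to have weight $e$. It preserves $\cF_M$ exactly when $h$ vanishes on $M_e$. Since $\theta$ is diagonal on $\cF_M$, such operators span $\cD(\cF_M)$, and
\begin{equation}\label{count}
 d(\cF_M)=3+\sum_{e\ne0}\max(0,\,3-|M_e|).
\end{equation}
We call an arithmetic progression a string. The number $|M_e|=|M_{-e}|$ counts the maximal strings of step $e$ in $M$, so $d>3$ requires $M$ to be a union of at most two strings with a common step. We say that $M$ has type A if it is a string, type B if it is an affine image of $\{0,2,3,\dots,n\}$, and type C if it is any other such union.

Let $M$ consist of exactly two maximal strings of step 1, with lengths $a\ge b$, so that $a\ge4$. If $e\ne0,\pm1$ and $|M_e|\le3$, then one of the following holds.
\begin{itemize}
\item[(a)] $e=\pm2$, and either $b=1$ or the strings are separated by one missing point. Here $|M_e|=2$ only if both occur, which is type B.
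\item[(b)] $e=\pm3$, $|M_e|=3$, and up to a shift and a reflection $M$ is $\{0,2,3,\dots\}$, $\{0,3,4,\dots\}$ or $\{0,1,3,4,\dots\}$.
\item[(c)] $e\in\Z+\frac12$, and the two strings are offset by a half-integer.
\end{itemize}
Indeed, for an integer $|e|\ge4$ the long string meets at least four classes modulo $e$. For $e=2,3$ the number $|M_e|$ is $\min(a,e)+\min(b,e)$ minus the number of pairs $(i,i+e)$ joining the two strings, which gives (a) and (b). For $e\notin\Z$ a string of step $e$ alternates between the two strings. Unless (c) holds it has at most two points, and then $|M_e|\ge n/2\ge4$.

If $|M_e|\le2$ in case (c), we exchange the roles of the steps $1$ and $e$. Since $1/e$ is not a half-integer, $M$ has type A or B. Consequently the nonzero weights in $\cD(\cF_M)$, in units of the step and with multiplicities, are
\begin{equation}\label{weights}
 \text{A: } \pm1,\ \pm1,\ \pm2;\qquad \text{B: } \pm1,\ \pm2;\qquad \text{C: } \pm1 .
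\end{equation}
Together with $1,\theta,\theta^2$ they give $d=9$, $7$ and $5$.

\section{Systems with a first order symmetry}
\label{s:first}

Suppose that $\cD(\cF)$ contains an operator of order one. An equivalence turns it into $\pd_\xi$, so $A=\chi(\pd_\xi)$ for a polynomial $\chi$. Let $\mu(\lambda)$ be the multiplicity of $\lambda$ as a root of $\chi$.

The commutator with $\pd_\xi$ acts on $\cD(\cF)$ with kernel $\Span\{1,\pd_\xi,\pd_\xi^2\}$. By \eqref{int}, its eigenvectors are the operators $e^{\kappa\xi}h(\pd_\xi)$ with
\begin{equation}\label{eig}
 \chi(s)\mid\chi(s+\kappa)h(s).
\end{equation}
Such an eigenvector starts a nontrivial Jordan block if and only if some operator $e^{\kappa\xi}\bigl(\xi h(\pd_\xi)+h_0(\pd_\xi)\bigr)$ lies in $\cD(\cF)$, that is,
\begin{equation}\label{jor}
 \chi(s)\mid\chi'(s+\kappa)h(s)+\chi(s+\kappa)h_0(s).
\end{equation}
If $d>3$, there is a nonzero eigenvalue or a nontrivial block with $\kappa=0$.

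In the first case \eqref{eig} gives $\sum_\lambda\max(0,\mu(\lambda)-\mu(\lambda+\kappa))\le2$. So the roots, counted with multiplicity, form at most two strings of step $\kappa$. Rescale to $\kappa=1$ and put $z=e^\xi$. Disjoint strings give a monomial space, and overlapping strings give \eqref{Clog}.

For \eqref{Clog} the last sum equals 2 at $\kappa=\pm1$ and is at least 3 at every other $\kappa\ne0$. Thus there are five eigenvectors. There is no block at $\kappa=0$, since \eqref{jor} would make $h$ vanish at all $a\ge4$ distinct roots. For $\kappa=\pm1$ choose a root with $\mu(\lambda)=\mu(\lambda+\kappa)$. One exists because $\mu$ jumps at most twice along the $a\ge4$ roots. Then $h(\lambda)\ne0$, and \eqref{jor} fails at $s=\lambda$. Hence $d=5$.

In the second case \eqref{jor} shows that $\chi$ has at most two distinct roots. This gives \eqref{A} or \eqref{Cexp}, with $z=\xi$. In the latter case we take $\chi=s^a(s-1)^b$ with $a\ge b$. There are no nonzero eigenvalues because $a\ge4$, and there is one nontrivial block, with $h=s(s-1)$. The operator
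$$
 z^2\pd(\pd-1)+z\bigl(a-1-(n-2)\pd\bigr)
$$
preserves both summands of \eqref{Cexp}, so the block has length at least three. A longer block would contain an operator $z^3\pd(\pd-1)+z^2h_2(\pd)+\dots$. It sends $z^i$ to $(h_2(0)-i)z^{i+2}+\dots$, and this coefficient cannot vanish for both $i=a-1$ and $i=a-2$. Hence $d=5$ again.

This proves the theorem for spaces with a first order symmetry.

\section{Local expansions of invariant subspaces}
\label{s:loc}

Now let $\cF$ be any $n$-dimensional space of Laurent series in $z$, and let $M\subset\Z$ be the set of orders of its nonzero elements, which we call the exponents. Every operator is a sum of components $z^eh(\theta)$. Its leading term is the component of lowest weight.

If $H$ preserves $\cF$, its leading term preserves $\cF_M$. This observation was used for polynomial flags in Ref.~\cite{gkm13}. So the leading terms of $\cD(\cF)$ span a graded subspace
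\begin{equation}\label{gr}
 \g\subset\cD(\cF_M),\qquad \dim\g=d(\cF).
\end{equation}
If $d(\cF)\ge5$, then $M$ has type A, B or C, and for type C we have $\g=\cD(\cF_M)$.

The space $\g$ also constrains the first deviation of $\cF$ from $\cF_M$. The same idea underlies the bounds for submaximal symmetry algebras in Ref.~\cite{kt}. There is a unique basis of $\cF$ of the form
$$
 (1+\Phi)z^i=z^i+\sum_{\delta>0}\varphi_\delta(i)z^{i+\delta},\qquad i\in M,
$$
with $\varphi_\delta$ vanishing outside $M_\delta$. If $\pi$ is the projection on $\cF_M$ along the other monomials, invariance of $\cF$ under $H$ means
\begin{equation}\label{graph}
 (1-\pi)H(1+\Phi)=\Phi\pi H(1+\Phi)\quad\text{on }\cF_M .
\end{equation}

Let $\delta$ be the least index with $\varphi=\varphi_\delta\ne0$. Let $H$ have order at most three, preserve $\cF$, and have leading term $z^eh(\theta)$. The weights below $e+\delta$ in \eqref{graph} show that the corresponding components of $H$ preserve $\cF_M$. The weight $e+\delta$ gives
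\begin{equation}\label{key}
 h(i+\delta)\varphi(i)-h(i)\varphi(i+e)=-y(i),\qquad i\in M_{e+\delta},
\end{equation}
where $z^{e+\delta}y(\theta)$ is a component of $H$. In particular, $\deg y$ does not exceed the order of $H$.

Equation \eqref{key} also holds if $M\subset k\Z$ and $\delta$ is the least index not divisible by $k$ with $\varphi_\delta\ne0$. To see this, note that a nonzero component of weight outside $k\Z$ cannot preserve $\cF_M$, since it would have to annihilate $n$ monomials. Hence $e\in k\Z$, and by \eqref{graph} $H$ has no component of weight outside $k\Z$ below $e+\delta$. The weight $e+\delta$ then contains the same terms as before.

Finally, the substitution $z\to z+\alpha z^{\delta+1}$ and multiplication by $1+\beta z^\delta$ add $\alpha i+\beta$ to $\varphi_\delta$ on $M_\delta$ and leave the lower indices unchanged. Doing this successively, we can normalize $\cF$ so that each $\varphi_\delta$ is either zero or not an affine function on $M_\delta$.

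\section{Algebraic nature of the remaining subspaces}
\label{s:alg}

From now on we assume that $d(\cF)\ge5$ and that $\cD(\cF)$ contains no operator of order one. Then $E=\cD(\cF)/\C$ has dimension at least four, and its elements are determined by their symbols. For fixed $z$ we regard $p(z)$, $p'(z)$, $q(z)$ as vectors in $E^*$. The curve $p(z)$ spans $\PP(E^*)$.

\emph{These three vectors are independent for generic $z$.} Suppose instead that $q=\alpha(z)p'+\beta(z)p$ for all $H$. This property is invariant under equivalences, so we may take $A$ in the Laguerre--Forsyth form \cite{wil}, without $\pd^{n-1}$ and $\pd^{n-2}$. Since $A\neq\pd^n$, we have $A=\pd^n+a_k(z)\pd^{n-k}+\dots$ with $3\le k\le n$ and $a_k\not\equiv0$. Place the origin at a generic point. Then $M=\{0,\dots,n-1\}$, $\delta=k$ and
$$
 \varphi(i)=-\frac{a_k(0)}{(i+1)_k},\qquad n-k\le i\le n-1,
$$
where $(i+1)_k=(i+1)\cdots(i+k)$. The first difference of $1/(i+1)_k$ is $-k/(i+1)_{k+1}$. There are symbols vanishing to orders exactly 2 and 3. By our supposition, $\g$ therefore contains elements $z^eh(\theta)$ with $h$ monic quadratic for $e=0$ and $e=1$.

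If $k<n$, take $e=1$, so that $h(n-1)=0$. Replace $\varphi$ by its interpolating polynomial on $M_k$, which has degree exactly $k-1$. This does not change \eqref{key}, because the two new values are multiplied by $h(n-1)$. The left side becomes a polynomial of degree $k\ge3$, since its leading coefficient is $k+1$ times that of $\varphi$. It cannot equal a quadratic at the $k+1$ points of $M_{k+1}$.

If $k=n$, take $e=0$. The left side of \eqref{key} is a polynomial of degree one divided by $(i+1)_n$. Its third difference is a polynomial of degree one divided by $(i+1)_{n+3}$, and cannot vanish at $n-3$ points. This proves the independence.

It follows that the lines
\begin{equation}\label{lines}
 \ell_\lambda(z)=\Span\{p(z),\ q(z)+\lambda p'(z)\}\subset\PP(E^*)
\end{equation}
are generically distinct for distinct constants $\lambda$. They do not depend on the variable or the gauge.

We call $\cF$ algebraic if the ratios of its elements generate a field of transcendence degree one. By the Wronskian formula, $\cF$ is algebraic if and only if $\cF^*$ is. In the rest of this section we assume that $\cF$ is not algebraic and derive a contradiction. We fix a five-dimensional subspace $\cE\subset\cD(\cF)$, containing the constants, on which $p,p',q$ remain independent. The lines \eqref{lines} are taken in the corresponding $\PP^3$.

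For generic $w$ let $K_w\in\cF$ vanish at $w$ to order $n-1$. The coordinates of the curve $K_w$ in $\PP(\cF)$ span $\cF^*$ up to a common factor, so its Zariski closure has dimension at least two. The space $\cE K_w$ lies in the three-dimensional space of functions that are $O((z-w)^{n-3})$, and it fills that space by the independence just proved. Thus the closure lies in the determinantal variety $\dim\cE f\le3$, and the rank at $K_w$ is exactly three.

The operators in $\cE$ that annihilate $K_w$ form a pencil. Modulo constants it is given by $p(w)=q(w)+(n-2)p'(w)=0$, so it is the annihilator of $\ell_{n-2}(w)$. Put $w=0$ and choose a basis $H_1,H_2$ of the pencil with $p_1=z+\dots$ and $p_2=O(z^2)$. A tangent vector $f$ to a determinantal variety maps the kernel into the image, so
$$
 H_1f=O(z^{n-3}),\qquad H_2f=O(z^{n-3}).
$$
As the tangent space has dimension at least two, some such $f$ has order $j\le n-3$. The leading term of $H_1$ is $z^{-1}\theta(\theta-n+1)$, which forces $j=0$.

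Write $\tau=p_2/p_1$ and $H_2-\tau H_1=\alpha(z)\pd+\beta(z)$. This operator annihilates $K_0$, so it sends $f$ to $\alpha\,(f'-fK_0'/K_0)$. Therefore $\alpha=O(z^{n-2})$, and
$$
 p_1q_2-p_2q_1=p_1\alpha=O(z^{n-1}).
$$
For all pairs in $\cE$, the functions $p_1q_2-p_2q_1$ lie in a fixed space of dimension at most six. A nonzero element of that space vanishes at a generic point to order at most five. Hence $\alpha=\beta=0$. In other words, $H_2=\tau H_1$, and every line $\ell_0(z)$ meets every line $\ell_{n-2}(w)$.

Next we show that the symbol of $H_1$, written in the variable $\tau$, is a polynomial. We use Kronecker's normal form \cite{gant} for the pair of maps $f\to f$, $f\to\tau f$. It says that a finite-dimensional space $U$ of functions is a direct sum
\begin{equation}\label{kron}
 U=\bigoplus_{j=1}^{\rho}g_j\,\cF_{a_j}(\tau),\qquad \rho=\dim(U+\tau U)-\dim U .
\end{equation}
The space $H_1\cF$ has dimension at least $n-2$ and lies in $\cF\cap\tau^{-1}\cF$, so $\rho\le2$ for $U=\cF$. Since $\cF$ is not algebraic, in a suitable gauge $\cF=\cF_a\oplus g\cF_b$ with $a\ge b\ge1$ and $g$ transcendental over $\C(\tau)$. Moreover $H_1\cF\subset\cF_{a-1}\oplus g\cF_{b-1}$. Whenever $f,\tau f,\tau^2f\in\cF$, we get
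$$
 2p_1f=H_1(\tau^2f)-2\tau H_1(\tau f)+\tau^2H_1f\in\cF_{a+1}\oplus g\cF_{b+1}.
$$
With $f=1$ this gives $p_1=P+gP_1$ for polynomials $P,P_1$ in $\tau$. If $b\ge3$, the choice $f=g$ gives $P_1=0$. If $b\le2$, the choice $f=\tau^{a-3}$ does, because $a-3>b$.

Now consider the two families of lines. Their Pl\"ucker vectors span subspaces $S,S'\subset\Lambda^2\C^4$ that are orthogonal for the wedge product. A family spanning at most two dimensions lies in a plane, whereas the curve $p(z)$ does not. So $\dim S=3$ and $S'=S^\perp$. If the wedge product vanished on $S$, then $S'=S$ would consist of the lines in a plane or of the lines through a point. The first is again impossible, and the second gives $\ell_0(z)=\ell_{n-2}(z)$. So the first family lies on a conic in $\PP(S)$, which is smooth because the family spans $S$.

The two families therefore belong to the two rulings of a smooth quadric. Let $t(z)$ and $u(z)$ be the parameters of $\ell_0(z)$ and $\ell_{n-2}(z)$ in these rulings. Then
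$$
 p(z)=\sigma(z)\,(1,\,t,\,u,\,tu).
$$
The symbols of the pencil at $w$ are $\sigma\,(u-u(w))\Span\{1,t\}$, so $\tau$ is a fractional linear function of $t$. By the preceding argument these symbols are rational in the variable $t$. Using two values of $w$, we obtain $u\in\C(t)$.

The same reasoning applies to $\cF^*$, and by \eqref{dual} duality exchanges $\ell_0$ and $\ell_{n-2}$. Hence also $t\in\C(u)$. Then $u$ is fractional linear in $t$ and the curve $p(z)$ is planar, a contradiction. We conclude that \emph{$\cF$ is algebraic.}

\section{Singular points of the invariant subspace}
\label{s:sing}

Let $\Gamma$ be the compact Riemann surface whose function field is generated by the ratios of elements of $\cF$. After division by one of its elements, $\cF$ consists of meromorphic functions on $\Gamma$. We apply Section~\ref{s:loc} at an arbitrary point of $\Gamma$, with $\min M=0$ and $\cF$ normalized.

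If $\g$ contains $\theta$ and $\theta^2$, then by \eqref{key} both $\varphi(i)$ and $(2i+\delta)\varphi(i)$ agree with quadratics on $M_\delta$. Since $\varphi$ is not affine,
\begin{equation}\label{three}
 \theta,\theta^2\in\g\quad\Longrightarrow\quad |M_\delta|=3 .
\end{equation}

First we show that \emph{the exponents have no common divisor.} Let $k>1$ be their greatest common divisor. The function field contains an element of order one, so $\varphi_\delta\ne0$ for some $\delta\notin k\Z$. Take the least such $\delta$, and divide all exponents and weights by $k$. Then $\delta\notin\Z$, and \eqref{key} holds on all of $M$. By \eqref{three}, $\g$ does not contain both $\theta$ and $\theta^2$. So $M$ has type A or B, and the nonzero weights give $\g$ at least three dimensions.

By \eqref{weights}, $\g$ then contains an element of weight $\pm2$, or else $M$ has type A and $\g$ contains all elements of weight $1$ or all of weight $-1$. In each case we can choose $z^eh(\theta)\in\g$ of that weight, with $h$ a monic quadratic with integer roots.

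There is also an operator of order at most three that preserves $\cF$ and has a nonconstant leading term $h_0(\theta)$. If $\g$ contains no such term, the nonzero weights give four dimensions, so $\g$ contains a pair $z^jh_+(\theta)$, $z^{-j}h_-(\theta)$. We then take the commutator of the corresponding operators. Its leading term is $Y(\theta)-Y(\theta+j)$, where $Y(s)=h_+(s-j)h_-(s)$ has degree at least two.

Equation \eqref{key} for $h_0$ reads $g(i)\varphi(i)=c(i)$, with polynomials $g\ne0$, $\deg g\le2$, $\deg c\le3$. Put $\psi=c/g$. Multiplying \eqref{key} for $h$ by $g(i)g(i+e)$ gives a polynomial identity of degree at most seven at $n\ge8$ points. (If $i+e\notin M$, then $h(i)=0$, so no value outside $M$ is used.) Hence
\begin{equation}\label{rat}
 h(s+\delta)\psi(s)-h(s)\psi(s+e)=-y(s)
\end{equation}
identically. Suppose that $\psi$ has poles, and let $s_1,s_2$ be the first and the last of them along a progression of step $e$. Then \eqref{rat} forces $h(s_1-e)=h(s_2+\delta)=0$, so $\delta\in\Z$, which is false.

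Thus $\psi$ is a polynomial of degree $j\le3$. The coefficient of $s^{j+1}$ in \eqref{rat} is proportional to $2\delta-ej$, so $j\le1$ unless $e=1$, $j=3$, $\delta=3/2$. In that case $\g$ also contains $z(\theta-n+1)$, for which the left side of \eqref{rat} has degree three. So $\psi$ is affine.

The difference $\varphi-\psi$ satisfies an equation of the form \eqref{key} and is supported on the at most two roots of $g$. Its right side is a quadratic with at least $n-4$ zeros, so it vanishes. At the last point of the support in the direction $e$ we would then get $h(i+\delta)=0$, which is impossible. Hence $\varphi$ is affine, contrary to the normalization. This proves the claim.

Next let $M$ have type C, with step $k$. The space $\cF$ is not monomial, since it has no first order symmetry. Let $\delta$ be the least index with $\varphi_\delta\ne0$. By \eqref{three}, the number $\delta/k$ falls under (a), (b) or (c) of Section~\ref{s:mon}.

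Suppose that (a) holds but $M$ is not one of the sets in (b). In units of the step and after a shift, $M$ is $\{0,\dots,T\}$ either with a point $\mu$ added or with a point $\mu+2$ removed. In both cases $M_2=\{\mu,T-1,T\}$, and we may assume that $\varphi$ is supported at $\mu$. Apply \eqref{key} to the element of weight one in $\g$. In the two cases, respectively,
\begin{align*}
 h&=(\theta-\mu)(\theta-T), & M_3&=\{\mu,\,T-2,\,T-1,\,T\},\\
 h&=(\theta-\mu-1)(\theta-T), & M_3&=\{\mu-1,\,T-2,\,T-1,\,T\}.
\end{align*}
The left side of \eqref{key} vanishes at the last three points and not at the first. No quadratic does this.

Since the exponents are coprime, either $k=1$ and $M$ is listed in (b), or (c) holds with $k=2$ and $\delta$ odd. So at every point of $\Gamma$, whatever the type, all weights in $\g$ are at least $-2$. The symbols are therefore holomorphic sections of the square of the tangent bundle. There are at least four independent ones, so \emph{$\Gamma$ is the Riemann sphere and the symbols are polynomials of degree at most four.}

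It remains to examine case (c). Take $H$ with leading term $\theta$. Its components of weight strictly between $0$ and $\delta$ preserve $\cF_M$, so only weight 2 can occur. If it does, we remove it by subtracting an operator with that leading term. By \eqref{key}, the component of weight $\delta$ has order two. The symbol of $H$ thus has a zero of order exactly $\delta+2\le4$, and so $\delta=1$.

Write $T=\max M$ and let $G=\{0,\dots,T\}\setminus M$ be the set of gaps. The condition $|M_1|=3$ leaves $G=\{1,3\}$, $\{T-3,T-1\}$ or $\{1,T-1\}$. We test the first two with the element of weight two in $\g$.
\begin{itemize}
\item For $G=\{1,3\}$ take $\varphi$ supported at $0$ and $h=(\theta-T)(\theta-T+1)$. On $M_3=\{0,T-2,T-1,T\}$ the left side of \eqref{key} is a nonzero multiple of $(1,0,0,0)$.
\item For $G=\{T-3,T-1\}$ take $\varphi$ supported at $T$ and $h=(\theta-T)(\theta-T+5)$. On $M_3=\{T-6,T-4,T-2,T\}$ it is a nonzero multiple of $(0,0,1,1)$.
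\end{itemize}
Neither is quadratic. We conclude that \emph{at every point $G$ is one of}
\begin{equation}\label{gaps}
 \emptyset,\ \ \{1\},\ \ \{T-1\},\ \ \{1,T-1\};\qquad
 \{2\},\ \ \{1,2\},\ \ \{T-2\},\ \ \{T-2,T-1\}.
\end{equation}
A point of the first group is called a cusp if $1\in G$ and a flex if $T-1\in G$. It may be both. A point of the second group is called degenerate.

\section{Polynomial subspaces with cusps}
\label{s:cusp}

At a degenerate point the weights are at least $-1$, so all symbols vanish there. As $\dim E\ge4$, there is at most one such point.

To count the cusps and flexes, consider the Pl\"ucker coordinates of the lines \eqref{lines},
$$
 \Omega_\lambda(H_1,H_2)=p_1q_2-p_2q_1+\lambda(p_1p_2'-p_2p_1').
$$
They transform as sections of the cube of the tangent bundle, which has degree six. For leading terms of weights $e_1,e_2$ the order of $\Omega_\lambda$ is at least $e_1+e_2+3$. If the leading terms are $z^{e_j}(\theta^2+b_j\theta)$, the coefficient of that power is $b_2-b_1+\lambda(e_2-e_1)$.

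The weight $-2$ occurs at most once in $\g$, so $\Omega_\lambda$ has no poles. It vanishes to order at least two at a degenerate point, and it vanishes where $G=\{1,T-1\}$. For $G=\{1\}$ the operators of negative weight are $z^{-2}\theta(\theta-3)$ and $z^{-1}\theta(\theta-2)$. For $G=\{T-1\}$ they are $z^{-2}\theta(\theta-1)$ and $z^{-1}\theta(\theta-n)$. Hence $\Omega_{-1}$ vanishes at every cusp and $\Omega_{n-1}$ at every flex.

After its common zeros are removed, $\Omega_\lambda$ has degree at least two, because a family of lines of lower degree lies in a plane. The numbers $N_c$ of cusps and $N_f$ of flexes therefore satisfy
\begin{equation}\label{bound}
 N_c,\,N_f\le4,\qquad\text{and}\qquad N_c,\,N_f\le2\ \text{ if there is a degenerate point.}
\end{equation}

In a suitable gauge $\cF$ is a subspace of some codimension $\nu$ in $\cF_{n+\nu}$, with no common zero on the sphere. The Pl\"ucker formula \cite{gh} says that its Wronskian has $n\nu$ zeros. Each gap contributes the number of exponents above it, so
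$$
 n\nu=(n-1)N_c+N_f+W.
$$
Here $W=0$ if there is no degenerate point, and $W=n-2,\ 2n-2,\ 2,\ 2$ for the four degenerate types in \eqref{gaps}. Reducing modulo $n$ and using \eqref{bound}, we obtain
$$
\begin{array}{ll}
 G=\{2\}: & N_c=0,\quad \nu=1;\\
 G=\{1,2\}: & N_c=0,\quad \nu=2;\\
 G=\{T-2\}\text{ or }\{T-2,T-1\}:\quad & N_c=\nu=2;\\
 \text{no degenerate point}: & N_c=N_f=\nu\le4 .
\end{array}
$$

In the first two cases put the degenerate point at the origin and write $f=\sum f_jz^j$. Then $\cF$ is defined by $f_2=\alpha f_1+\beta f_0$, or by $f_1=\alpha f_0$ and $f_2=\beta f_0$. A projective transformation fixing the origin makes $\alpha=0$. Then $\beta\neq0$, since $\cF$ is not monomial, and rescaling gives \eqref{X1} or \eqref{X2}.

Both spaces have $d\le5$ by \eqref{gr}. Conversely, eight independent operators preserve $\cF_{n+\nu}$ and have $p(0)=0$. For \eqref{X1} we need $(Hf)_2-(Hf)_0$, a linear form in $f_0,\dots,f_3$, to be proportional to $f_2-f_0$. For \eqref{X2} we need $(Hz^3)_2=0$ and $H(1+z^2)\in\cF$. In each case these are three linear conditions, so $d=5$.

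In the other cases $\cF$ is cut out of $\cF_{n+\nu}$ by one first order condition at each of its $\nu$ cusps, since these conditions are independent by Hermite interpolation. For $\nu=0,1,2$ a projective transformation gives \eqref{A}, \eqref{B}, \eqref{X}. It remains to exclude $\nu=4$ and $\nu=3$, and to compute $d$ for \eqref{X}.

Let $\nu=4$. Then the families $\ell_{-1}$ and $\ell_{n-1}$ both have degree two. The symbols have no common zero. Otherwise the weight $-2$ would be absent there, and $\Omega_{-1}$ would have a fifth zero or a double zero at a cusp.

The annihilator of either family is a subbundle of $E\otimes\cO$ of rank $\dim E-2$ and degree $-2$. It has no trivial summand, since no nonzero element of $E$ has zero symbol. Hence $\dim E=4$ and the annihilator is $\cO(-1)^2$. It is thus spanned by two sections $H_1+zH_2$, each of which gives a relation $p_1+zp_2=0$ among the symbols. Apply \eqref{kron}, with $\tau=z$, to the space of symbols. The value $\rho=1$ would give a common zero, so $\rho=2$, and there are exactly two independent relations. The two families then have the same annihilator, although they are distinct. So $\nu\neq4$.

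For $\nu=2,3$ we write the operators explicitly. Divide $\cF$ by the product of $z-z_j$ over the finite cusps. Its elements become sections of $\cO(n-1)$ with at most simple poles at the cusps, where they have the form
$$
 \mathrm{const}\cdot\bigl((z-z_j)^{-1}+c_j\bigr)+O(z-z_j).
$$
Under $z\to1/z$ a section transforms into $z^{n-1}f(1/z)$, and this chart defines the constant $c_\infty$ of a cusp at infinity. Away from the cusps the exponents begin with $0,1,2$, so $H$ is regular there.

At a cusp, $H$ has weight at least $-2$ and must preserve the local form above. Let the cusp be at the origin with $c=0$, and denote Laurent coefficients by subscripts. Applying $H$ to $z^{-1}$, $z$ and $z^2$, we find that this holds if and only if $p,q$ are regular and
$$
 r=-\frac{2p_0}{z^2}-\frac{p_1}{z}+r_0+r_1z+\dots,\qquad q_0=p_1,\qquad 2p_3-q_2+r_1=0 .
$$
These are conditions of the trivial monodromy type \cite{dg}. For general $c$, conjugation by $e^{cz}$ replaces $q$ by $q+2cp$ and $r$ by $r+cq+c^2p$.

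Subtracting the polar parts of $r$ leaves an operator that is regular on $\cO(n-1)$, that is, an element of $\cD(\cF_n)$. Therefore
\begin{equation}\label{Hc}
 H=p\pd^2+\Bigl(v-\frac{n-2}2p'\Bigr)\pd+\frac{(n-1)(n-2)}{12}p''-\frac{n-1}2v'+\mathrm{const}+\sum_jR_j,
\end{equation}
where $\deg p\le4$, $\deg v\le2$, and
$$
 R_j=-\frac{2p(z_j)}{(z-z_j)^2}-\frac{p'(z_j)}{z-z_j},\qquad R_\infty=-2p_4z^2-p_3z .
$$
The two remaining conditions at a finite cusp $z_j$ become
\begin{gather}
 v=\frac n2p'-2c_jp,\label{c1}\\
 L_j:=\frac{n^2}{12}p'''-\frac n2v''+c_j\Bigl(v'-\frac n2p''\Bigr)+c_j^2p'+\sum_{i\ne j}R_i'=0,\label{c2}
\end{gather}
both evaluated at $z=z_j$. The conditions at infinity follow by $p\to z^4p(1/z)$, $v\to-z^2v(1/z)$. In particular, \eqref{c1} reads $v_2=-\frac n2p_3+2c_\infty p_4$ there.

The space \eqref{X} has cusps at $0$ and $\infty$, with $c_0=\alpha$ and $c_\infty=\beta$. Conditions \eqref{c1} fix $v_0$ and $v_2$, and conditions \eqref{c2} take the form
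\begin{align*}
 (n^2-1)p_3-2n\beta p_4+\alpha(v_1-np_2)+\alpha^2p_1&=0,\\
 (n^2-1)p_1-2n\alpha p_0-\beta(v_1+np_2)+\beta^2p_3&=0 .
\end{align*}
They are independent, as the coefficients of $p_0$ show for $\alpha\ne0$ and those of $p_1$ for $\alpha=0$. Hence $d=9-4=5$.

Finally, let $\nu=3$. Conditions \eqref{c1} determine $v$ from $p$, so the $L_j$ are three linear forms on the quartics. For $\dim E\ge4$ they must have rank at most one. Put the cusps at $0,1,\infty$ and label them by their positions. Substitution in \eqref{c1} and \eqref{c2} gives
$$
\begin{array}{c|c|c|c}
 p & v & L_0 & L_1\\ \hline
 z^2 & (n-2c_1)z & -2(c_0c_1+1) & 0\\
 (z-1)^2 & (n+2c_0)(z-1) & 0 & 2(c_0c_1+1)\\
 z(z-1) & nz-n/2 & 1-c_0^2 & c_1^2-1\\
 z^2(z-1) & nz-nz^2/2 & n^2+2nc_0 & (n-c_1)^2-1
\end{array}
$$
The first two rows force $c_0c_1=-1$.

The same must hold for every ordering of the cusps. Number them $1,2,3$, and let $\gamma_{ij}$ be the constant $c$ of the $i$th cusp in the coordinate that sends the cusps $i,j,k$ to $1,0,\infty$. The map $z\to1/z$ gives $\gamma_{ij}+\gamma_{ik}=n$. The map $z\to1-z$ turns $c_0c_1=-1$ into $\gamma_{ij}\gamma_{ji}=1$. So the transformation $\gamma\to n-1/\gamma$ permutes $\gamma_{12},\gamma_{23},\gamma_{31}$ cyclically.

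For $n>2$ this transformation is hyperbolic, so its only periodic points are its two real fixed points. Thus $c_1=\gamma$ and $c_0=-1/\gamma$, where $\gamma$ is real and $\gamma+1/\gamma=n$. The determinant of the last two rows is then
$$
 -(1-\gamma^{-2})^2-(\gamma^2-1)(\gamma^2-\gamma^{-2})<0 .
$$
The rank is at least two, so $\nu\ne3$. This completes the proof of the theorem.

\section{Conclusion}

We have classified the intertwining operators of order $n\ge8$ that admit a family of Hamiltonians with four or more couplings besides the additive constant. Among all spaces of analytic functions of these dimensions, types A and B are characterized by the number of their operators alone. Every space with $d\ge5$ consists, up to equivalence, of elementary functions. In the variable used in the list, every Hamiltonian has rational coefficients and a symbol of degree at most four, so its Schr\"odinger potential is an elliptic function or a degeneration of one.

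Some lower bound on $n$ is necessary. For $n=4$ every endomorphism of $\cF$ is induced by a unique operator of order at most three, whose leading coefficient lies in the span of the products $\cF\cdot\cF^*$. If $A=\pd^4+b(z)$, then $\cF^*=\cF$ and this span has dimension at most ten. So $d\ge6$ for an arbitrary function $b$. We have not treated $n=5,6,7$.

The spaces with $d=3$ or $4$ are also not classified here. They include the monomial spaces with generic exponents. Sections~\ref{s:mon} and~\ref{s:first} show that a space of dimension $n\ge8$ with $d=4$ has no first order symmetry, but the argument of Section~\ref{s:alg} needs a fifth operator and does not reach this case.

\begin{thebibliography}{99}
\bibitem{turb} A.~V. Turbiner, Commun. Math. Phys. {\bf 118} (1988) 467.
\bibitem{ushv} A.~G. Ushveridze, {\it Quasi-exactly solvable models in quantum mechanics}, IOP, Bristol, 1994.
\bibitem{pt} G. Post and A. Turbiner, Russ. J. Math. Phys. {\bf 3} (1995) 113.
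\bibitem{gkm05} D. G\'omez-Ullate, N. Kamran and R. Milson, {\it Quasi-exact solvability and the direct approach to invariant subspaces}, arXiv:nlin/0401030.
\bibitem{lmpz} S. Li, I. Marquette, S. Post and Y.-Z. Zhang, {\it A novel monomial-space method for quasi-exact solvability}, arXiv:2612.04787.
\bibitem{ais} A.~A. Andrianov, M.~V. Ioffe and V.~P. Spiridonov, Phys. Lett. A {\bf 174} (1993) 273.
\bibitem{ast} H. Aoyama, M. Sato and T. Tanaka, {\it $\mathcal N$-fold supersymmetry in quantum mechanics: general formalism}, arXiv:quant-ph/0106037.
\bibitem{gt} A. Gonz\'alez-L\'opez and T. Tanaka, arXiv:hep-th/0307094 and arXiv:hep-th/0405079.
\bibitem{kl} S. Klishevich, {\it Quasi-exact solvability and intertwining relations}, arXiv preprint, October 2004.
\bibitem{gkm07} D. G\'omez-Ullate, N. Kamran and R. Milson, {\it Quasi-exact solvability in a general polynomial setting}, arXiv:nlin/0610065; {\it An extension of Bochner's problem: exceptional invariant subspaces}, arXiv:0805.3376.
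\bibitem{gkm13} D. G\'omez-Ullate, N. Kamran and R. Milson, {\it A conjecture on exceptional orthogonal polynomials}, arXiv:1203.6857.
\bibitem{t09} T. Tanaka, {\it $\mathcal N$-fold supersymmetry and quasi-solvability associated with $X_2$-Laguerre polynomials}, arXiv:0910.0328.
\bibitem{ggm} M.~\'A. Garc\'{\i}a-Ferrero, D. G\'omez-Ullate and R. Milson, {\it A Bochner type classification theorem for exceptional orthogonal polynomials}, arXiv:1603.04358.
\bibitem{dolya} S.~N. Dolya, {\it Quasi-exactly solvable models based on special functions}, arXiv:0803.2929.
\bibitem{t11} T. Tanaka, {\it On general form of $\mathcal N$-fold supersymmetry}, arXiv:1107.1035; {\it Type B 3-fold supersymmetry and non-polynomial invariant subspaces}, arXiv:1212.0611.
\bibitem{kt} B. Kruglikov and D. The, J. Reine Angew. Math. {\bf 723} (2017) 153.
\bibitem{wil} E.~J. Wilczynski, {\it Projective differential geometry of curves and ruled surfaces}, Teubner, Leipzig, 1906.
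\bibitem{gant} F.~R. Gantmacher, {\it The theory of matrices}, Vol.~2, Ch.~XII, Chelsea, New York, 1959.
\bibitem{gh} P. Griffiths and J. Harris, {\it Principles of algebraic geometry}, Wiley, New York, 1978.
\bibitem{dg} J.~J. Duistermaat and F.~A. Gr\"unbaum, Commun. Math. Phys. {\bf 103} (1986) 177.
\end{thebibliography}

\end{document}
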